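\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,esint}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{condition}[equation]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\DMO}{\mathrm{DMO}}
\newcommand{\DZ}{\mathrm{DZ}}
\newcommand{\abs}[1]{\lvert#1\rvert}
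\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}
\title[Oblique derivative problem in Lipschitz domains]
{On the oblique derivative problem in Lipschitz domains: a necessary and sufficient condition for $C^2$ regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Lipschitz domains in which all strong solutions of an oblique derivative problem with Dini mean oscillation coefficients have bounded, or continuous, second derivatives up to the boundary. The criterion involves a single Dirichlet Green's function, and the Lipschitz constant is arbitrary. We deduce that solutions are $C^{1,1}$ in every convex domain, and that they are $C^2$ up to the boundary whenever the flatness of the boundary satisfies a Dini condition. In the plane the criterion reduces to gradient regularity for the Dirichlet problem; in higher dimensions it does not. This extends theorems of Dong, Lee, and Kim and of Dong and Li.
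\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\Omega\subset\bR^n$, $n\ge2$, be a bounded Lipschitz domain, and write $\Omega(x,r)=\Omega\cap B(x,r)$. We study the oblique derivative problem
\begin{equation}\label{prob}
\begin{aligned}
\sL u&:=a^{ij}D_{ij}u+b^iD_iu+cu=f&&\text{in }\Omega,\\
\sB u&:=\vec\beta\cdot Du+\beta^0u=g&&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
where $\bA=(a^{ij})$ is symmetric and, for some $\lambda\in(0,1]$,
\begin{equation}\label{ell}
\lambda\abs{\xi}^2\le a^{ij}(x)\xi^i\xi^j\le\lambda^{-1}\abs{\xi}^2,\quad\forall\xi\in\bR^n,\quad\forall x\in\Omega.
\end{equation}
The regularity of the coefficients and the data is measured by
\[
\omega_f(r):=\sup_{x\in\overline\Omega}\fint_{\Omega(x,r)}\abs{f-\bar f_{\Omega(x,r)}},\qquad
\sigma_g(r):=\sup_{z\in\partial\Omega}\ \inf_{\ell\text{ affine}}\ \frac1r\sup_{\Omega(z,r)}\abs{g-\ell},
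\]
where $\bar f_E=\fint_Ef$. The spaces $\DMO$ (Dini mean oscillation) and $\DZ$ (Dini--Zygmund at the boundary) are defined by the norms
\[
\norm{f}_{\DMO}:=\norm{f}_{L^\infty(\Omega)}+\int_0^1\frac{\omega_f(t)}t\,dt,\qquad
\norm{g}_{\DZ}:=\norm{g}_{W^{1,\infty}(\Omega)}+\int_0^1\frac{\sigma_g(t)}t\,dt.
\]
If $Dg\in\DMO$, and in particular if $g\in C^{1,\rm Dini}(\overline\Omega)$, then $g\in\DZ$; see the Appendix. By a \emph{solution} we mean a function $u\in W^{2,2}(\Omega)$ satisfying \eqref{prob} for some $f\in\DMO$ and $g\in\DZ$. The question addressed here is for which domains all solutions belong to $C^2(\overline\Omega)$.

Let us review what is known. For H\"older coefficients, Lieberman \cite{Lieb87} and Safonov \cite{Saf} obtained $C^{2,\alpha}$ estimates in $C^{1,\alpha}$ domains. For coefficients in $\DMO$, the interior theory is due to Dong and Kim \cite{DK}, and the Dirichlet problem was treated in \cite{DEK}. Dong, Lee, and Kim \cite{DLK} proved that $u\in C^2(\overline\Omega)$ if $\partial\Omega$, $\vec\beta$, $\beta^0$, and $g$ are $C^1$ with double Dini continuous derivatives. Dong and Li \cite{DL1} replaced double Dini by Dini continuity and remarked that this appears to be optimal. Theirs is the strongest earlier result we know of. They also established $W^{2,p}$ estimates when the Lipschitz constant of $\Omega$ is small \cite{DL2}. For first order estimates in general Lipschitz domains, see \cite{Lieb87,Lieb13,Pip}. Domains of class $C^{1,\DMO}$ were introduced by Dong, Jeon, and Vita \cite{DJV} for divergence form equations. The conormal problem, which is the other subject of \cite{DLK}, is not considered here.

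We make the following two assumptions throughout.

\begin{condition}\label{cond1}
$\bA$ satisfies \eqref{ell}, and $a^{ij},b^i,c\in\DMO$.
\end{condition}

\begin{condition}\label{cond2}
$\vec\beta,\beta^0\in\DZ$ and $\vec\beta\neq0$ on $\partial\Omega$. There are $K\ge1$ and $R_0>0$ such that for each $z\in\partial\Omega$, in orthonormal coordinates with origin $z$ and last basis vector $e(z):=\vec\beta(z)/\abs{\vec\beta(z)}$,
\[
\Omega(z,R_0)=\{x\in B(z,R_0):x^n>\gamma(x')\}
\]
for a function $\gamma$ with Lipschitz constant at most $K$.
\end{condition}

This is the usual meaning of obliqueness in a Lipschitz domain. In a $C^1$ domain it says that $\vec\beta$ is nowhere tangent and points inward, and the latter can be arranged by changing the sign of the boundary condition on components of $\partial\Omega$.

Let $G>0$ be the Dirichlet Green's function in $\Omega$ of the \emph{divergence} form operator $L=\dv(\bA D\,\cdot\,)$, with a fixed pole $x_*$. Put $r_0=\frac1{100}\min\{1,R_0,\dist(x_*,\partial\Omega)\}$ and $\delta=\sqrt\lambda/(8K)$. Fix a radial function $0\le\zeta\in C_c^\infty(B(0,1))$ with $\int\zeta=1$. For $z\in\partial\Omega$ set
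\[
z_t:=z+te(z),\qquad\bA_{z,t}:=\bar\bA_{\Omega(z,t)},\qquad
\cM_{z,t}w:=\int w\bigl(z_t+\delta t\bA_{z,t}^{1/2}y\bigr)\zeta(y)\,dy.
\]
The last expression makes sense for distributions $w$. Our criterion involves the quantities
\[
m(z,r):=\frac{G(z_r)}r,\qquad\bJ(z;s,r):=\int_s^r\cM_{z,t}D^2G\,dt.
\]
If $\bA$ is constant, the mean value property gives simply $\bJ(z;s,r)=\int_s^rD^2G(z+te(z))\,dt$.

\begin{theorem}\label{thm1}
Assume Conditions \ref{cond1} and \ref{cond2}.
\begin{enumerate}
\item[(a)] All solutions belong to $C^{1,1}(\overline\Omega)$ if and only if there is a constant $N_0$ such that
\begin{equation}\label{G1}
m(z,s)+\abs{\bJ(z;s,r)}\le N_0\,m(z,r),\quad\forall z\in\partial\Omega,\quad0<s\le r\le r_0.
\end{equation}
In that case
\begin{equation}\label{est}
\norm{u}_{W^{2,\infty}(\Omega)}\le C\bigl(\norm{u}_{L^1(\Omega)}+\norm{f}_{\DMO}+\norm{g}_{\DZ}\bigr).
\end{equation}
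\item[(b)] All solutions belong to $C^2(\overline\Omega)$ if and only if \eqref{G1} holds and
\begin{equation}\label{G2}
\lim_{r\to0}\ \sup_{z\in\partial\Omega}\ \sup_{0<s<r}\abs{\bJ(z;s,r)}=0.
\end{equation}
\end{enumerate}
\end{theorem}

We next give geometric conditions under which the criterion can be verified.

\begin{definition}\label{defgeo}
We call $\Omega$ \emph{Dini flat} if
\[
\lim_{r\to0}\sup_{z\in\partial\Omega}\int_0^r\frac{\Theta(z,t)}t\,dt=0,\quad\text{where}\quad
\Theta(z,t):=\inf_{\abs\nu=1}\ \sup_{x\in\partial\Omega\cap B(z,t)}\frac{\abs{(x-z)\cdot\nu}}t.
\]
We say that $\Omega$ satisfies the \emph{exterior Dini condition} if there are unit vectors $\nu_k(z)$ and numbers $\varepsilon_k(z)\ge0$, defined for $z\in\partial\Omega$ and integers $k\ge k_0$, such that
\[
\Omega(z,4^{-k})\subset\{x:(x-z)\cdot\nu_k>-\varepsilon_k4^{-k}\},\qquad\abs{\nu_{k+1}-\nu_k}\le\varepsilon_k,
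\]
and $\sum_k\varepsilon_k(z)$ converges uniformly in $z$.
\end{definition}

These are variants of the Reifenberg $C^{1,\rm Dini}$ conditions used for the Dirichlet problem in \cite{MMW,LXZ}, with a modulus that may depend on the point. Convex domains satisfy the exterior Dini condition with $\varepsilon_k=0$. Dini flat domains include those of class $C^{1,\rm Dini}$, $C^{1,\DMO}$, or $B^1_{\infty,1}$, and, for $n\ge3$, the $W^2L^{n-1,1}$ domains of \cite{CM}; see the Appendix.

\begin{theorem}\label{thm2}
Assume Conditions \ref{cond1} and \ref{cond2}.
\begin{enumerate}
\item[(a)] If $\Omega$ is convex, or more generally satisfies the exterior Dini condition, then all solutions belong to $C^{1,1}(\overline\Omega)$ and satisfy \eqref{est}. They all belong to $C^2(\overline\Omega)$ if and only if $DG$ extends continuously to $\partial\Omega$.
\item[(b)] If $\Omega$ is Dini flat, then all solutions belong to $C^2(\overline\Omega)$.
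\end{enumerate}
\end{theorem}

Part (b) contains the $C^2$ regularity theorems for linear equations in \cite{DLK,DL1}, with weaker hypotheses on each of $\partial\Omega$, $\vec\beta$, $\beta^0$, and $g$.

The part of \eqref{G1} that does not involve $\bJ$, namely
\begin{equation}\label{G0}
m(z,s)\le N_0\,m(z,r),\quad\forall z\in\partial\Omega,\quad0<s\le r\le r_0,
\end{equation}
is the scale invariant boundary Lipschitz estimate for the Dirichlet problem. One may therefore ask whether the oblique derivative problem is always exactly one derivative smoother than the Dirichlet problem. The answer depends on the dimension.

\begin{theorem}\label{thm3}
\begin{enumerate}
\item[(a)] Let $n=2$ and assume Conditions \ref{cond1} and \ref{cond2}. All solutions belong to $C^{1,1}(\overline\Omega)$ if and only if \eqref{G0} holds for some $N_0$. They all belong to $C^2(\overline\Omega)$ if and only if, in addition, $DG$ extends continuously to $\partial\Omega$.
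\item[(b)] Let $n\ge3$. Let $\vartheta$ be a modulus of continuity such that $\vartheta(t)/\sqrt t$ is nonincreasing and $\int_0^1\vartheta(t)\,dt/t=\infty$. Then there is a $C^1$ domain whose normal has modulus of continuity $C\vartheta$, with the following properties for $\sL=\Delta$. The gradient $DG$ extends continuously to $\partial\Omega$ and does not vanish there, so that \eqref{G0} holds. However, for some smooth oblique $\vec\beta$ and smooth $f$ and $g$, the problem \eqref{prob} with $\beta^0=0$ has a solution with unbounded second derivatives.
\end{enumerate}
\end{theorem}

\begin{remark}
Both alternatives in Theorem \ref{thm2}(a) occur for the Laplacian. In a convex polygon $DG$ is continuous up to the boundary, so solutions are $C^2$ at the corners. On the other hand, let $\partial\Omega\subset\bR^2$ coincide near $0$ with the convex polygonal line through the points $(\pm2^{-k},4^{-k})$. A continuous extension of $DG$ would vanish at every vertex, and hence at $0$. This contradicts Hopf's lemma, as there is an interior disc at $0$.
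\end{remark}

The proofs use no flattening of the boundary, but they draw on several known ideas. Passing to a Dirichlet problem for a directional derivative, and recovering $u$ by integration along that direction, is classical; compare \cite{Lieb13,Pip,Saf}. It is combined with Hardy's inequality in \cite{DL2}. Summing differences of successive approximations is in the spirit of Wang \cite{Wang}. The one-sided iteration in Section \ref{sec4} adapts arguments for the Dirichlet problem from \cite{LW,LXZ}. We use the decrements in that iteration to bound $\bJ$.

Section \ref{sec2} collects notation and auxiliary results. Theorems \ref{thm1}, \ref{thm2}, and \ref{thm3} are proved in Sections \ref{sec3}, \ref{sec4}, and \ref{sec5}. The Appendix compares our hypotheses with more familiar ones.

\section{Preliminaries}\label{sec2}

\subsection{Notation and definitions}
We write $X\lesssim Y$ if $X\le CY$, and $X\simeq Y$ if also $Y\lesssim X$. Constants may depend on $\Omega$, $K$, $R_0$, $x_*$, $\zeta$, the coefficients of $\sL$ and $\sB$, and the constants in the hypotheses in force. They do not depend on $u$, $f$, $g$, the boundary point, or the radii, unless a subscript says so. If $\bS$ is a constant symmetric matrix satisfying \eqref{ell}, solutions of $\tr(\bS D^2h)=0$ are called $\bS$-harmonic.

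Let $d_x=\dist(x,\partial\Omega)$. When $z\in\partial\Omega$ is fixed we use the coordinates of Condition~\ref{cond2} and drop $z$ from the notation, writing $\Omega_r$, $B_r$, $e$, $m(r)$, $\cM_t$, and so on. Note that
\begin{equation}\label{cone}
d_{x+te}\ge t/(2K)\quad\text{for }x\in\overline\Omega_{10r_0},\quad0<t\le10r_0.
\end{equation}
We set
\begin{gather*}
W_r:=\{x\in\Omega_{2r}:d_x\ge r/(8K)\},\qquad
\av{w}_{z,r}=\av{w}_r:=\frac1r\fint_{\Omega_r}\abs w,\\
\bJ[w](s,r):=\int_s^r\cM_tD^2w\,dt,\qquad
N(z;s,r):=\sup_{s\le t\le\tau\le r}\frac{m(t)+\abs{\bJ(t,\tau)}}{m(\tau)}.
\end{gather*}
Thus $\bJ=\bJ[G]$, and $1\le N(z;s,r)<\infty$ for $s>0$. The kernel of $\cM_t$ is supported in $W_t$, so for every affine $\ell$
\begin{equation}\label{Mbound}
t\abs{\cM_tD^2w}\lesssim t^{-n-1}\int_{W_t}\abs{w-\ell}\lesssim\av{w-\ell}_{2t}.
\end{equation}
We denote by $\cH(z,r)$ the set of $w\in W^{1,2}(\Omega_r)$ such that $Lw=0$ in $\Omega_r$ and $w=0$ on $\partial\Omega\cap B_r$.

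The spaces $\DMO$ and $\DZ$ are complete, and multiplication is continuous in each of them. For $\mu>0$ they contain $C^\mu(\overline\Omega)$ and $C^{1,\mu}(\overline\Omega)$, respectively. If $s\le r$ and $s\simeq r$, then $\omega_f(s)\lesssim\omega_f(r)$ and $\sigma_g(s)\lesssim\sigma_g(r)$. Comparing averages over dyadic balls shows that functions in $\DMO$ are uniformly continuous, and that
\begin{equation}\label{chain}
\fint_{\Omega(x,s)}\abs{f-\bar f_{\Omega_r}}\lesssim\int_s^{4r}\frac{\omega_f(t)}t\,dt\quad\text{for }x\in\Omega_r,\quad s\le r.
\end{equation}
We shall also use Hardy's inequality and the weighted interior estimate for an $\bS$-harmonic function $h$ in an open set $O$:
\begin{equation}\label{hardy}
\int_0^\infty\Bigl(\int_\tau^\infty\phi\Bigr)^2d\tau\le4\int_0^\infty\tau^2\phi^2\,d\tau,\qquad
\int_O\dist(x,\partial O)^2\abs{D^2h}^2\lesssim\int_O\abs{Dh}^2.
\end{equation}

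\subsection{Some preliminary lemmas}
We begin with two known results. The first is the scaled form of the interior estimates in \cite[Theorems 1.5 and 1.6]{DK}, with lower order terms included as in \cite{DEK}.

\begin{lemma}\label{lemint}
Let $B=B(x,\rho)\subset\Omega$. If $w\in W^{1,2}(B)$ and $Lw=\psi\in L^\infty(B)$, then $w\in C^1(B)$ and
\[
\abs{Dw(x)}\lesssim\rho^{-n/2}\norm{Dw}_{L^2(B)}+\rho\norm{\psi}_{L^\infty(B)}.
\]
If $u\in W^{2,2}(B)$ and $\sL u=f\in\DMO$, then $u\in C^2(B)$ and
\[
\abs{D^2u(x)}\lesssim\rho^{-n/2}\norm{u}_{W^{2,2}(B)}+\norm{f}_{\DMO}.
\]
\end{lemma}

The second collects the Harnack, Carleson, and boundary H\"older estimates and the boundary Harnack principle in Lipschitz domains; see \cite{CFMS,JK} and \cite[Chapter 1]{Ken}.

\begin{lemma}\label{lembhp}
There is $\alpha\in(0,1)$ such that the following hold for $z\in\partial\Omega$ and $0<s\le r\le10r_0$.
\begin{enumerate}
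\item[(a)] $r^{-1}\sup_{\Omega_r}G\simeq\av G_r\simeq m(r)$ and $m(s)\lesssim(s/r)^{\alpha-1}m(r)$. If $s\simeq r$, then $m(s)\simeq m(r)$.
\item[(b)] For $w\in\cH(z,r)$ there is a constant $c_w$, positive if $w>0$, such that
\[
\abs{c_w}\lesssim\frac{\av w_r}{m(r)},\qquad
\Bigl|\frac{w(x)}{G(x)}-c_w\Bigr|\lesssim\Bigl(\frac{\abs{x-z}}r\Bigr)^\alpha\frac{\av w_r}{m(r)}\quad\text{in }\Omega_{r/2}.
\]
\end{enumerate}
\end{lemma}

We take $\alpha$ no larger than the De Giorgi--Nash boundary exponent determined by $n$, $\lambda$, and $K$. For $r\le4r_0$, the two lemmas and Caccioppoli's inequality give
\begin{equation}\label{DG}
\sup_{W_r}\abs{DG}+\Bigl(\fint_{\Omega_r}\abs{DG}^2\Bigr)^{1/2}+r\abs{\cM_rD^2G}\lesssim m(r).
\end{equation}
Let $w\in\cH(z,r)$ and $r\le r_0$. Part (b) yields
\begin{equation}\label{wgrowth}
s^{-1}\sup_{\Omega_{s/2}}\abs w+\av w_s\lesssim\frac{m(s)}{m(r)}\av w_r,\quad0<s\le r.
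\end{equation}
Applying \eqref{Mbound} to $w-c_wG$, and using $\bJ(s,\rho)=\bJ(s,r)-\bJ(\rho,r)$, we also get for $0<s\le\rho\le r/4$
\begin{equation}\label{Jw}
\abs{\bJ[w](s,\rho)}\lesssim\Bigl(\frac{\abs{\bJ(s,\rho)}}{m(r)}+\Bigl(\frac\rho r\Bigr)^\alpha N(z;s,r)\Bigr)\av w_r\lesssim N(z;s,r)\av w_r.
\end{equation}

For $f\in\DMO$ put
\[
I_f(r):=\int_0^{4r}\frac{\omega_f(t)}t\,dt,\qquad
\hat\omega_f(r):=\int_0^{4r}\Bigl(\frac tr\Bigr)^{\alpha/2}\frac{\omega_f(t)}t\,dt.
\]
Then $\omega_f(2r)\lesssim\hat\omega_f(r)$, and $\hat\omega_f(s)\lesssim\hat\omega_f(r)$ if $s\le r$ and $s\simeq r$. By Fubini's theorem,
\begin{equation}\label{sumomega}
\sum_{k\ge0}\hat\omega_f(2^{-k}r)\lesssim I_f(r).
\end{equation}

\begin{lemma}\label{lemrays}
If $x\in\Omega$ and $d_x$ is sufficiently small, then $x=z_t$ for some $z\in\partial\Omega$ and $t\le4Kd_x$. Consequently, a function $w$ that is continuous in $\Omega\setminus\{x_*\}$ extends continuously to $\partial\Omega$ if and only if $w(z_t)$ converges uniformly in $z$ as $t\to0$.
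\end{lemma}

\begin{proof}
Use the coordinates at a boundary point nearest to $x$, and let $\Sigma$ be the graph of $\gamma$ over $\{\abs{y'}\le5Kd_x\}$. If $d_x$ is small, then $\abs{e(y)-e_n}\le1/(4K)$ for $y\in\Sigma$. Along the ray $x-te(y)$, the height above the graph is initially at most $2Kd_x$ and decreases at a rate of at least $1/2$. So the ray meets the graph at a unique point, with $t\le4Kd_x$. This point lies in $\Sigma$ and depends continuously on $y$. Brouwer's theorem gives a fixed point $z$. The second assertion follows because $w(z_t)$ is continuous in $z$ for each small $t$.
\end{proof}

The next lemma takes the place of the weak type-$(1,1)$ estimates used in \cite{DK,DLK}.

\begin{lemma}\label{lemapp}
Let $z\in\partial\Omega$, $r\le r_0$, and let $L'$ be either $L$ or $\dv(\bS D\,\cdot\,)$. Suppose that $F\in L^2(\Omega_r)$ and $\abs F\le\abs{\psi-\bar\psi_{\Omega_r}}P$, where $\psi\in\DMO$ and $P\ge0$ is continuous in $\Omega_{4r}$. Put $P^*(x)=\sup_{B(x,d_x/2)}P$. Then there is $p\in W^{1,2}_0(\Omega_{2r})$ such that $L'p=\dv F$ in $\Omega_r$ and
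\[
\av p_r\lesssim\hat\omega_\psi(r)\Bigl(\fint_{\Omega_{2r}}(P^*)^2\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $p,\Phi\in W^{1,2}_0(\Omega_{2r})$ solve $L'p=\dv(F1_{\Omega_r})$ and $L'\Phi=\operatorname{sgn}p$. Then
\[
\int_{\Omega_{2r}}\abs p=-\int_{\Omega_r}F\cdot D\Phi.
\]
By the De Giorgi--Nash--Moser estimates, $\abs{\Phi(x)}\lesssim r^2(d_x/r)^\alpha$ in $\Omega_{3r/2}$. Testing the equation for $\Phi$ with its truncation at the levels $\pm\tau$ gives $\int_{\{\abs\Phi\le\tau\}}\abs{D\Phi}^2\lesssim\tau r^n$. Hence
\begin{equation}\label{layer}
\int_{\Omega_{3r/2}\cap\{d_x\le2s\}}\abs{D\Phi}^2\lesssim r^{n+2}(s/r)^\alpha.
\end{equation}
For $s=2^{-j}r$, $j\ge0$, cover $E_s=\{x\in\Omega_r:s/2<d_x\le s\}$ by balls $B^i$ of radius $s/16$, centered in $E_s$, whose doubles have bounded overlap. We have $\sup_{B^i}P\le\inf_{B^i}P^*$ and, by Lemma \ref{lemint},
\[
\sup_{B^i}\abs{D\Phi}\lesssim\Bigl(\fint_{2B^i}\abs{D\Phi}^2\Bigr)^{1/2}+s.
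\]
Using \eqref{chain} on each $B^i$, the Cauchy--Schwarz inequality, and \eqref{layer}, we obtain
\[
\int_{E_s}\abs F\abs{D\Phi}\lesssim r^{1+n/2}\Bigl(\frac sr\Bigr)^{\alpha/2}\norm{P^*}_{L^2(\Omega_{2r})}\int_{s/16}^{4r}\frac{\omega_\psi(t)}t\,dt.
\]
Summation over $j$ completes the proof.
\end{proof}

\begin{lemma}\label{lemmv}
Let $z\in\partial\Omega$ and $r\le r_0$. Suppose either that $w=D^2u$, where $u\in C^2(\Omega_{2r})$ and $a^{ij}D_{ij}u=f\in\DMO$, or that $w=DG$ and $f=0$. Let $P=\sup_{W_r}\abs w$. Then for $r/2\le s\le r$,
\begin{gather}
\Bigl|\cM_rw-\cM_sw-\int_s^r\cM_tD_ew\,dt\Bigr|\lesssim P\hat\omega_{\bA}(r)+\hat\omega_f(r),\label{mv1}\\
\abs{w(z_r)-\cM_rw}\lesssim PI_{\bA}(r)+I_f(r).\label{mv2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\zeta_{\bS,\rho}(y)=\rho^{-n}(\det\bS)^{-1/2}\zeta(\bS^{-1/2}y/\rho)$. Suppose that $B=B(x,\rho/\sqrt\lambda)\subset W_r$ and $\rho/2\le\rho'\le\rho$. The Newtonian potential of a radial function with mean zero vanishes outside any centered ball containing its support. Therefore
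\[
\zeta_{\bS,\rho}-\zeta_{\bS,\rho'}=\tr(\bS D^2\Psi),\qquad\Psi\in C_c^\infty(B(0,\rho/\sqrt\lambda)),\qquad\abs{D^k\Psi}\lesssim\rho^{2-n-k}.
\]
In the two cases, $\tr(\bS D^2w)$ equals
\[
D^2\bigl(\tr((\bS-\bA)D^2u)+f-\bar f_B\bigr)\qquad\text{and}\qquad D\dv\bigl((\bS-\bA)DG\bigr),
\]
respectively. Moreover, $\abs{D^k(\zeta_{\bS,\rho'}-\zeta_{\bS',\rho'})}\lesssim\abs{\bS-\bS'}\rho^{-n-k}$. Moving all derivatives onto the kernels, we find for $k=0,1$
\begin{equation}\label{kernel}
\rho^k\abs{D^kw*(\zeta_{\bS,\rho}-\zeta_{\bS',\rho'})(x)}\lesssim P\abs{\bS-\bS'}+P\fint_B\abs{\bA-\bS}+\fint_B\abs{f-\bar f_B}.
\end{equation}

Take $\bS=\bA_{z,r}$ and $\rho=\delta r$. In the identity
\[
w*\zeta_{\bS,\rho}(z_r)-w*\zeta_{\bS,\rho}(z_s)=\int_s^rD_ew*\zeta_{\bS,\rho}(z_t)\,dt,
\]
replace the kernel at each point $z_t$ by $\zeta_{\bA_{z,t},\delta t}$. The errors are controlled by \eqref{kernel}, whose right side is then $\lesssim P\omega_{\bA}(2r)+\omega_f(2r)$. This proves \eqref{mv1}.

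For \eqref{mv2}, take $x=z_r$, $\rho_j=2^{-j}\delta r$, $\bS_0=\bA_{z,r}$, and $\bS_j=\bar\bA_{B(x,\rho_j/\sqrt\lambda)}$ for $j\ge1$. Sum \eqref{kernel} over consecutive pairs and use the continuity of $w$ at $x$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

We need a preliminary estimate with a loss in the exponent. Its proof is postponed to the end of the section.

\begin{proposition}\label{propmorrey}
Let $0<\mu<\theta\le1$, and assume that
\begin{equation}\label{theta}
m(z,s)\lesssim(s/r)^{\theta-1}m(z,r),\quad\forall z\in\partial\Omega,\quad0<s\le r\le r_0.
\end{equation}
Let $y\in\partial\Omega$ and $R\le r_0$. Suppose that $u\in W^{2,2}(\Omega(y,R))$ satisfies $\sL u=f$ in $\Omega(y,R)$ and $\sB u=g$ on $\partial\Omega\cap B(y,R)$. Put
\[
Q=R^{-n/2}\norm{u}_{W^{2,2}(\Omega(y,R))}+\norm f_{\DMO}+\norm g_{\DZ}.
\]
Then
\[
\abs{D^2u(x)}\le C_\mu Q(d_x/R)^{\mu-1}\ \text{ in }\Omega(y,R/8),\qquad
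[Du]_{C^\mu(\Omega(y,R/(40K)))}\le C_\mu QR^{1-\mu}.
\]
\end{proposition}

By Lemma \ref{lembhp}, \eqref{theta} always holds with $\theta=\alpha$. Under \eqref{G1} it holds with $\theta=1$.

\subsection*{Step 1}
We derive an expansion that is used for both sufficiency and necessity. It does not require \eqref{G1}. Fix $z\in\partial\Omega$, $R\le r_0$, and $\epsilon\in[0,\frac14]$; the constants are independent of $\epsilon$. Suppose that $u\in W^{2,2}(\Omega_R)\cap C^2(\Omega_R)$ satisfies
\begin{gather*}
a^{ij}D_{ij}u=f\ \text{ in }\Omega_R,\qquad\vec\beta\cdot Du=g\ \text{ on }\partial\Omega\cap B_R,\\
\norm{Du}_{C^{1/2}(\overline\Omega_R)}\le H,\qquad\abs{D^2u(x)}\le Md_x^{-\epsilon}\ \text{ in }\Omega_R,
\end{gather*}
with $f\in\DMO$ and $g\in\DZ$. Set $v=D_eu$, $r_k=2^{-k}R$, and
\[
\eta_k=Mr_k^{-\epsilon}\hat\omega_{\bA}(r_k)+\hat\omega_f(r_k)+\sigma_g(r_k)+H\bigl(\sigma_{\vec\beta}(r_k)+r_k^{1/2}\bigr).
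\]
Note that $\eta_{k+1}\lesssim\eta_k$. Let $\ell_k$ be a best uniform affine approximation in $\Omega_{r_k}$ of
\[
g_z:=\bigl(g-(\vec\beta-\vec\beta(z))\cdot Du(z)\bigr)/\abs{\vec\beta(z)}.
\]
Then
\begin{equation}\label{ellk}
\sup_{\Omega_{r_k}}\abs{g_z-\ell_k}\lesssim r_k\eta_k,\qquad\sup_{\Omega_{r_k}}\abs{\ell_k}\le2\sup_{\Omega_{r_k}}\abs{g_z}.
\end{equation}
On the boundary, $v-g_z=-(\vec\beta-\vec\beta(z))\cdot(Du-Du(z))/\abs{\vec\beta(z)}$. Hence
\[
\tau_k:=\sup_{\partial\Omega\cap B_{r_k}}\abs{v-\ell_k}\lesssim r_k\eta_k.
\]
With $\bS=\bA_{z,r_k}$, differentiation of the equation gives
\begin{equation}\label{Lv}
Lv=\dv\Bigl((\bA-\bS)Dv+\bigl(f-\bar f_{\Omega_{r_k}}-\tr((\bA-\bS)D^2u)\bigr)e\Bigr).
\end{equation}
Also, $L\ell_k=\dv((\bA-\bS)D\ell_k)$. Comparing $\ell_k$ with the constant $g_z(z)$ shows that $\abs{D\ell_k}\lesssim\norm{Dg}_{L^\infty}+H$. We enlarge $M$ if necessary so that
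\begin{equation}\label{Mlarge}
M\ge\norm{Dg}_{L^\infty(\Omega)}+H.
\end{equation}

Apply Lemma \ref{lemapp} with $(\psi,P)=(\bA,CMd_x^{-\epsilon})$ and with $(\psi,P)=(f,1)$. Since $\fint_{\Omega_{2r}}d_x^{-2\epsilon}\lesssim r^{-2\epsilon}$, we obtain $p_k\in W^{1,2}_0(\Omega_{2r_k})$ with $Lp_k=L(v-\ell_k)$ in $\Omega_{r_k}$ and $\av{p_k}_{r_k}\lesssim\eta_k$. Let $q_k$ solve $Lq_k=0$ in $\Omega_{r_k}$, with boundary values given by the truncation of $v-\ell_k$ at the levels $\pm\tau_k$. Then $\abs{q_k}\le\tau_k$ and
\[
v_k:=v-\ell_k-p_k-q_k\in\cH(z,r_k).
\]
Put $w_0=v_0$ and $w_k=v_k-v_{k-1}\in\cH(z,r_k)$ for $k\ge1$. In view of \eqref{ellk},
\begin{equation}\label{exp1}
\Bigl\langle v-\ell_k-\sum_{j=0}^kw_j\Bigr\rangle_{r_k}+\av{w_{k+1}}_{r_{k+1}}\lesssim\eta_k.
\end{equation}

By \eqref{Mbound} and \eqref{exp1}, for $r_k/8<t\le r_k/4$ we have
\[
\Bigl|\cM_tD^2v-\sum_{j=0}^k\cM_tD^2w_j\Bigr|\lesssim\eta_k/r_k.
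\]
We integrate this in $t$ and apply \eqref{mv1} with $w=D^2u$ on each of these intervals. For $0<s\le\rho\le R/4$ the result is
\begin{equation}\label{exp2}
\Bigl|\cM_\rho D^2u-\cM_sD^2u-\sum_{j:\,r_j>4s}\bJ[w_j]\bigl(s,\min\{\rho,r_j/4\}\bigr)\Bigr|\lesssim\sum_{k:\,4s<r_k<8\rho}\eta_k.
\end{equation}

\subsection*{Step 2}
We prove sufficiency in (a). Assume \eqref{G1} and let $u$ be a solution. By Proposition \ref{propmorrey} with $\theta=1$ and Lemma \ref{lemint}, the numbers
\[
H_0:=\norm u_{C^{1,1/2}(\overline\Omega)}+\norm f_{\DMO}+\norm g_{\DZ},\qquad
M_\epsilon:=\sup_{x\in\Omega}d_x^\epsilon\abs{D^2u(x)}
\]
are finite for every $\epsilon\in(0,\frac14]$. Apply Step 1 with $f$ and $g$ replaced by $f-b^iD_iu-cu$ and $g-\beta^0u$, whose norms are $\lesssim H_0$. We may take $H=H_0$ and $M=M_\epsilon+CH_0$. By \eqref{sumomega}, \eqref{ellk}, and \eqref{exp1},
\[
\sum_{r_k>4s}\eta_k\lesssim s^{-\epsilon}M_\epsilon I_{\bA}(R)+s^{-\epsilon}H_0,\qquad\av{w_0}_R\lesssim\eta_0+H_0/R.
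\]
Also $\abs{\cM_{R/4}D^2u}\lesssim H_0/R$. Now use \eqref{exp2} with $\rho=R/4$, estimate each $\bJ[w_j]$ by \eqref{Jw} and \eqref{G1}, and apply \eqref{mv2}. This gives
\[
s^\epsilon\abs{D^2u(z_s)}\le CI_{\bA}(R)M_\epsilon+C_RH_0,\quad\forall z\in\partial\Omega,\quad0<s<R/4.
\]
We have $d_{z_s}\le s$, and by Lemma \ref{lemrays} the points $z_s$ cover a neighborhood of $\partial\Omega$ in $\Omega$. In the rest of $\Omega$, the interior $W^{2,2}$ estimate and Lemma \ref{lemint} give $\abs{D^2u}\le C_RH_0$. Therefore
\[
M_\epsilon\le CI_{\bA}(R)M_\epsilon+C_RH_0.
\]
Fix $R$, independent of $\epsilon$, such that $CI_{\bA}(R)\le\frac12$, and let $\epsilon\to0$. We obtain $\norm{D^2u}_{L^\infty(\Omega)}\lesssim H_0$, and \eqref{est} follows by interpolation.

\subsection*{Step 3}
We prove sufficiency in (b). Assume also \eqref{G2}, and apply Step 1 as above with $\epsilon=0$. The sequence $\eta_k$ is now summable and independent of $z$. By \eqref{Jw} and \eqref{exp1}, the terms of the sum over $j$ in \eqref{exp2} are dominated by a summable sequence independent of $z$, $s$, and $\rho$.

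For fixed $j$ we have $\inf_zm(z,r_j)>0$. So the first inequality in \eqref{Jw} and \eqref{G2} show that the $j$th term tends to zero as $\rho\to0$, uniformly in $z$ and $s\le\rho$. Thus $\cM_{z,t}D^2u$ converges uniformly in $z$ as $t\to0$. By \eqref{mv2}, so does $D^2u(z_t)$. Lemma \ref{lemrays} gives $u\in C^2(\overline\Omega)$.

\subsection*{Step 4}
For necessity we construct local solutions whose derivative in the direction $e$ is close to a multiple of $G$. In this step and the next, $o(1)$ denotes a quantity tending to zero as $r\to0$, uniformly in all other parameters. We claim that for $z\in\partial\Omega$ and small $r$ there is $u\in W^{2,2}(\Omega_r)$ such that
\begin{equation}\label{test}
\begin{gathered}
a^{ij}D_{ij}u=0\ \text{ in }\Omega_r,\qquad\vec\beta\cdot Du=0\ \text{ on }\partial\Omega\cap B_r,\\
\norm{D^ku}_{L^2(\Omega_r)}\lesssim r^{2-k+n/2}\quad(k=0,1,2),\qquad\av{D_eu-G/m(r)}_r=o(1).
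\end{gathered}
\end{equation}

Dilate the coordinates at $z$ by the factor $1/r$. Put $\bS=\bA(z)$ and
\[
Z_j=\{x:\abs{x'}<j,\ \gamma(x')<x^n<2Kj\},\quad j=1,2,3.
\]
Given an $\bS$-harmonic $v\in W^{1,2}(Z_3)$, let $h_0(x)=\int_{3K}^{x^n}v(x',t)\,dt$ in $Z_2$. The function $\tr(\bS D^2h_0)$ is independent of $x^n$. Evaluating it at $x^n=3K$, we see that it is bounded by $C\norm v_{W^{1,2}(Z_3)}$. Subtracting from $h_0$ a potential in the variables $x'$, we get an $\bS$-harmonic function $\mathcal Pv$ with $D_n\mathcal Pv=v$. The map $\mathcal P$ is linear. By \eqref{hardy}, with Hardy's inequality applied on vertical lines,
\[
\norm{\mathcal Pv}_{W^{2,2}(Z_1)}\lesssim\norm v_{W^{1,2}(Z_3)}.
\]

Next let $(\phi,\psi)\in L^2(Z_1)\times W^{1,2}(Z_1)$. Extend $\phi$ by zero and $\psi$ by a bounded linear extension operator. Let $u_1$ be the potential with $\tr(\bS D^2u_1)=\phi$, and let $v$ be the $\bS$-harmonic function in $Z_3$ with boundary values $\psi-D_nu_1$. Then $\mathcal T(\phi,\psi):=u_1+\mathcal Pv$ defines a bounded linear map into $W^{2,2}(Z_1)$, and
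\[
\tr(\bS D^2\mathcal T(\phi,\psi))=\phi\ \text{ in }Z_1,\qquad D_n\mathcal T(\phi,\psi)=\psi\ \text{ on the bottom of }Z_1.
\]

Let $\tilde G$ be $G/G(z_r)$ in the dilated coordinates, and let $v_*$ be $\bS$-harmonic in $Z_3$ with the boundary values of $\tilde G$. By \eqref{DG} and the energy estimate, $\norm{\tilde G}_{W^{1,2}(Z_3)}\lesssim1$ and $\norm{v_*-\tilde G}_{W^{1,2}(Z_3)}=o(1)$. Consider the equation
\[
u=\mathcal Pv_*+\mathcal T\Bigl(\tr((\bS-\bA)D^2u),\ \bigl(e_n-\vec\beta/\abs{\vec\beta(z)}\bigr)\cdot Du\Bigr).
\]
Since $\bA$ is uniformly continuous and $\vec\beta$ is Lipschitz, the last term is a linear operator of norm $o(1)$ on $W^{2,2}(Z_1)$. So for small $r$ the equation is solvable, and $\norm{u-\mathcal Pv_*}_{W^{2,2}(Z_1)}=o(1)$. Undoing the dilation and multiplying by $r^2$ gives \eqref{test}.

\subsection*{Step 5}
We prove necessity. Assume that all solutions belong to $C^{1,1}(\overline\Omega)$. The triples $(u,f,g)$ satisfying \eqref{prob} form a closed subspace of $W^{2,2}(\Omega)\times\DMO\times\DZ$. By the closed graph theorem, they satisfy
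\begin{equation}\label{cg}
\norm{D^2u}_{L^\infty(\Omega)}\lesssim\norm u_{W^{2,2}(\Omega)}+\norm f_{\DMO}+\norm g_{\DZ}.
\end{equation}

Now let $u$ be as in \eqref{test}, and put $R=r/(320K)$ and $\mu=\alpha/2$. Proposition \ref{propmorrey}, applied with $\theta=\alpha$ and without lower order terms, gives
\[
r^{-2}\abs u+r^{-1}\abs{Du}+r^{\mu-1}[Du]_{C^\mu}\lesssim1\quad\text{in }\Omega(z,8R).
\]
Let $\chi$ be a standard cutoff function supported in $B(z,4R)$ and equal to $1$ in $B(z,2R)$. Then $\chi u$ solves \eqref{prob} with
\[
f=a^{ij}(2D_i\chi D_ju+uD_{ij}\chi)+b^iD_i(\chi u)+c\chi u,\qquad g=\vec\beta\cdot(uD\chi)+\beta^0\chi u.
\]
Each factor $\psi$ multiplying a coefficient in $f$ satisfies $\abs\psi\lesssim1$ and
\[
\omega_\psi(t)\lesssim\min\{(t/r)^\mu,(r/t)^n\}.
\]
Each such factor in $g$ satisfies $\abs\psi\lesssim r$, $\abs{D\psi}\lesssim1$, and $\sigma_\psi(t)\lesssim\min\{(t/r)^\mu,r/t\}$. Hence $\norm f_{\DMO}+\norm g_{\DZ}\lesssim1$, uniformly in $z$ and $r$. By \eqref{cg},
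\begin{equation}\label{testbound}
\norm{D^2(\chi u)}_{L^\infty(\Omega)}\lesssim1.
\end{equation}

Let $y\in\partial\Omega\cap B(z,R)$. Apply Step 1 to $u$ at the point $y$, with zero data, $\epsilon=0$, and $M,H\lesssim1$. Then $\sum_k\eta_k=o(1)$. Since $\abs{Du(y)}\lesssim r$, \eqref{ellk} gives $\av{\ell_k}_{y,r_k}\lesssim r$. As $\abs{e(y)-e(z)}\lesssim r$, it follows from \eqref{test} and \eqref{exp1} that
\[
w_0=\frac G{m(z,r)}+w_0',\qquad w_0'\in\cH(y,R),\qquad\av{w_0'}_{y,R}+\sum_{j\ge1}\av{w_j}_{y,r_j}=o(1).
\]
Therefore \eqref{exp2} and \eqref{Jw} yield, for $0<s\le\rho\le R/4$,
\begin{equation}\label{nec}
\frac{\abs{\bJ(y;s,\rho)}}{m(z,r)}\le\abs{\cM_{y,\rho}D^2u-\cM_{y,s}D^2u}+o(1)N(y;s,R).
\end{equation}

Take $y=z$. The first term on the right is bounded by \eqref{testbound}. Also $v=D_eu$ vanishes at $z$, so $\av v_{r_k}\lesssim1$. Then \eqref{exp1} and \eqref{wgrowth} give
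\[
\frac{m(z,r_k)}{m(z,r)}\simeq\frac{\av G_{r_k}}{m(z,r)}\le C+o(1)N(z;r_k,R).
\]
By Lemma \ref{lembhp}(a) and \eqref{DG}, the scales between $R/4$ and $r$ contribute only a constant. Consequently there is $r_*>0$ such that
\[
\frac{m(z,s)+\abs{\bJ(z;s,r)}}{m(z,r)}\le C+\frac12N(z;s,r),\quad\forall z\in\partial\Omega,\quad0<s\le r\le r_*.
\]
Taking the supremum over pairs of radii in $[s,r_*]$ gives $N(z;s,r_*)\le C+\frac12N(z;s,r_*)$. This quantity is finite, so it is at most $2C$. The scales between $r_*$ and $r_0$ again contribute a constant, and \eqref{G1} follows.

Finally, assume that all solutions belong to $C^2(\overline\Omega)$. Then \eqref{G1} holds, so $N\lesssim1$ and $m\lesssim1$. Fix a small $r$ and cover $\partial\Omega$ by finitely many balls $B(z,R)$. The corresponding functions $\chi u$ belong to $C^2(\overline\Omega)$, so the first term on the right of \eqref{nec} tends to zero uniformly as $\rho\to0$. Hence
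\[
\limsup_{\rho\to0}\ \sup_{y\in\partial\Omega}\ \sup_{0<s<\rho}\abs{\bJ(y;s,\rho)}\le o(1).
\]
Letting $r\to0$ gives \eqref{G2}. \qed

\subsection*{Proof of Proposition \ref{propmorrey}}
Fix $z\in\partial\Omega\cap B(y,R/2)$ and $r\le R/2$. Write $\norm\cdot_s$ for the norm of $L^2(\Omega(z,s))$. Let $\varrho(r)$ be the sum of $r$ and the modulus of continuity of $\bA$ at $r$. Put $\bS=\bA(z)$, $q=\frac n2+\theta-1\in(0,\frac n2]$, and
\[
U=\abs u+\abs{Du}+\norm f_{L^\infty}+\norm{Dg}_{L^\infty},\qquad\cR=\varrho(r)\norm{D^2u}_r+\norm U_r.
\]
The function $V=(\sB u-g)/\abs{\vec\beta(z)}$ vanishes on $\partial\Omega\cap B_r$, and
\[
\norm{D(V-D_eu)}_r+\norm{\tr(\bS D^2u)}_r\lesssim\cR.
\]
It satisfies $LV=\dv F$ with
\[
F=\bA D(V-D_eu)+(\bA-\bS)DD_eu+\tr(\bS D^2u)\,e,\qquad\norm F_r\lesssim\cR.
\]
So the function $w\in\cH(z,r)$ with $w-V\in W^{1,2}_0(\Omega_r)$ obeys $\norm{D(w-V)}_r\lesssim\cR$. Caccioppoli's inequality, \eqref{wgrowth}, \eqref{theta}, and Poincar\'e's inequality give $\norm{Dw}_s\lesssim(s/r)^q\norm{Dw}_r$ for $s\le r$.

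Subtracting from $u$ the potential of $\tr(\bS D^2u)1_{\Omega_r}$, we obtain an $\bS$-harmonic function $h$ in $\Omega_r$ with $\norm{D^2(u-h)}_r\lesssim\cR$. By the preceding estimates,
\begin{equation}\label{decay}
\norm{DD_eh}_s\lesssim(s/r)^q\norm{D^2u}_r+\cR,\quad0<s\le r.
\end{equation}
For $s\le r/4$ and $x\in\Omega_s$, write
\[
D^2h(x)=D^2h(x+re/4)-\Bigl(\int_0^s+\int_s^{r/4}\Bigr)D^2D_eh(x+te)\,dt.
\]
By \eqref{cone} and interior estimates, the first term is bounded by $Cr^{-n/2}\norm{D^2h}_r$, and for $t\ge s$ the integrand is bounded by $Ct^{-1-n/2}\norm{DD_eh}_{3t}$. By \eqref{hardy}, the $L^2(\Omega_s)$ norm of the integral over $(0,s)$ is at most $C\norm{DD_eh}_{3s}$. Inserting \eqref{decay}, we get
\[
\norm{D^2u}_s\lesssim(s/r)^q\log(r/s)\norm{D^2u}_r+\cR.
\]
Poincar\'e's inequality also gives
\[
\norm U_s\lesssim(s/r)^{n/2}\norm U_r+r\bigl(\norm{D^2u}_r+\norm U_r\bigr).
\]
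Thus, for $T\ge1$ and $\kappa\le\frac14$, the quantity $E(r)=\norm{D^2u}_r+T\norm U_r$ satisfies
\[
E(\kappa r)\le C\bigl(\kappa^q\log(1/\kappa)+T^{-1}+T\varrho(r)\bigr)E(r).
\]
Choose $\kappa$ small, then $T$ large, and then $r_*$ small, so that the factor on the right is at most $\kappa^{n/2+\mu-1}$ for $r\le r_*$. Iteration yields
\[
r^{-n/2}E(r)\le C_\mu Q(r/R)^{\mu-1},\quad0<r\le R/2.
\]

Given $x\in\Omega(y,R/8)$, use this with $z$ a boundary point nearest to $x$ and $r=2d_x$. Lemma \ref{lemint} in $B(x,d_x/2)$ gives the first assertion. For the second, let $x_1,x_2\in\Omega(y,R/(40K))$ and $t=2K\abs{x_1-x_2}$. Integrate the first estimate along the polygonal path through $x_1$, $x_1+te(y)$, $x_2+te(y)$, and $x_2$. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec4}

We first record a consequence of \eqref{G0}. Summing \eqref{mv1} for $w=DG$ over dyadic intervals, and using \eqref{mv2} and \eqref{DG}, we find that \eqref{G0} implies
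\begin{equation}\label{Je}
\abs{DG(z_r)-DG(z_s)-\bJ(z;s,r)e(z)}\lesssim I_{\bA}(r)\,m(z,r),\quad0<s\le r\le r_0.
\end{equation}
It also implies $m\lesssim1$. By Lemma \ref{lemrays}, \eqref{G1} and \eqref{G2} therefore imply that $DG$ extends continuously to $\partial\Omega$.

By Theorem \ref{thm1}, three statements remain to be proved. The exterior Dini condition implies \eqref{G1}. Together with the continuity of $DG$, it implies \eqref{G2}. Finally, Dini flatness implies both \eqref{G1} and \eqref{G2}.

\subsection*{Step 1}
Assume the exterior Dini condition and fix $z=0\in\partial\Omega$. In this section
\[
r_k=4^{-k},\quad\ell_k(x)=x\cdot\nu_k+\varepsilon_kr_k,\quad\bS_k=\bA_{z,r_k},\quad m_k=m(r_k),\quad\hat\omega_k=\hat\omega_{\bA}(r_k).
\]
The index $k$ is always larger than a threshold independent of $z$, so that $r_k$, $\varepsilon_k$, and $\hat\omega_k$ are small. Note that $\ell_k>0$ in $\Omega_{r_k}$, and hence $\ell_k(x)\ge d_x$ in $\Omega_{r_k/2}$.

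Since $\dv(\bS_kDG)=\dv((\bS_k-\bA)DG)$, we may apply Lemma \ref{lemapp} with $P=\abs{DG}$. By Lemma \ref{lemint}, Fubini's theorem, and \eqref{DG},
\[
\fint_{\Omega_{2r_k}}(P^*)^2\lesssim\fint_{\Omega_{4r_k}}\abs{DG}^2\lesssim m_k^2.
\]
We obtain an $\bS_k$-harmonic function $G_k$ in $\Omega_{r_k}$, vanishing on $\partial\Omega\cap B_{r_k}$, with
\begin{equation}\label{Gk}
\av{G-G_k}_{r_k}\lesssim\hat\omega_km_k.
\end{equation}

We use two standard estimates in a half space. If $\phi\ge0$ is $\bS_k$-subharmonic in $\Omega_{r_k}$ and vanishes continuously on $\partial\Omega\cap B_{r_k}$, then
\begin{equation}\label{H1}
\phi\lesssim\av\phi_{r_k}\ell_k\quad\text{in }\Omega_{r_k/2}.
\end{equation}
Indeed, its extension by zero is subharmonic in $B_{r_k}$ and vanishes where $\ell_k\le0$, so the mean value inequality and a barrier apply. Next, let $E_k=B_{r_k/4}\cap\{\ell_k\ge r_k/(256K)\}$. If $\phi\ge0$ is continuous and $\bS_k$-superharmonic in $B_{r_k/2}\cap\{\ell_k>0\}$, then the weak Harnack inequality and Hopf's barrier give
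\begin{equation}\label{H2}
\Bigl(r_k^{-n-1}\int_{E_k}\phi\Bigr)\ell_k\lesssim\phi\quad\text{in }B_{r_k/4}\cap\{\ell_k>0\}.
\end{equation}

Extend $G_k^+$ by zero outside $\Omega$, and define
\[
a_k=\sup_{\Omega_{r_k/2}}\frac{G_k^+}{\ell_k},\qquad b_k=a_k-\sup_{\Omega_{r_{k+1}}}\frac{G_k^+}{\ell_k}\in[0,a_k].
\]
For any $a\ge0$, \eqref{H1} applied to $(G_k-a\ell_k)^+$ and \eqref{Gk} give
\begin{equation}\label{ak}
a_k\le a+C\av{(G-a\ell_k)^+}_{r_k}+C\hat\omega_km_k.
\end{equation}
Taking $a=0$, we get $a_k\lesssim m_k$. Conversely, $m_k\lesssim\av G_{r_k/2}\lesssim a_k+\hat\omega_km_k$. Hence $a_k\simeq m_k$.

In $\Omega_{r_{k+1}}$ we have $G\le(a_k-b_k)\ell_k+\abs{G-G_k}$ and $\ell_k\le\ell_{k+1}+2\varepsilon_kr_k$. So \eqref{ak}, with index $k+1$ and $a=a_k-b_k$, yields
\[
a_{k+1}\le a_k-b_k+C(\varepsilon_k+\hat\omega_k)a_k.
\]
The series $\sum(\varepsilon_k+\hat\omega_k)$ converges uniformly in $z$. It follows that for $l>k$
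\begin{equation}\label{tele}
a_l\lesssim a_k,\qquad\sum_{j=k}^{l-1}b_j\le a_k-a_l+Ca_k\sum_{j\ge k}(\varepsilon_j+\hat\omega_j).
\end{equation}

The decrements $b_k$ control the full Hessian of $G$. Indeed, \eqref{H2} applied to $a_k\ell_k-G_k^+$ gives
\[
r_k^{-n-1}\int_{E_k}(a_k\ell_k-G_k^+)\lesssim b_k.
\]
If $r_k/32\le t\le r_k/8$, then $W_t\subset E_k$. Since $\abs{G-G_k^+}\le\abs{G-G_k}$, we deduce from \eqref{Mbound} and \eqref{Gk} that
\begin{equation}\label{hess}
\int_{r_{k+1}/8}^{r_k/8}\abs{\cM_tD^2G}\,dt\lesssim b_k+\hat\omega_ka_k.
\end{equation}
Combining \eqref{tele} and \eqref{hess}, and using \eqref{DG} for the finitely many remaining scales, we obtain
\[
m(s)+\int_s^r\abs{\cM_tD^2G}\,dt\lesssim m(r),\quad0<s\le r\le r_0.
\]
This proves \eqref{G1}.

\subsection*{Step 2}
Suppose in addition that $DG$ extends continuously to $\partial\Omega$, and let $p=DG(z)$. By \eqref{tele} and \eqref{hess}, condition \eqref{G2} will follow if $a_k\to\abs p$ uniformly in $z$.

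There are positive numbers $\tau_k\to0$, independent of $z$, such that $\abs{G-p\cdot x}\le\tau_k^2r_k$ in $\overline\Omega_{r_k}$. Suppose that $\abs p>\tau_k$, and put $\nu=p/\abs p$. Then $\partial\Omega\cap B_{r_k}$ lies in the slab $\{\abs{x\cdot\nu}\le\tau_kr_k\}$. Since $G>0$, the set $\Omega_{r_k}$ has no points below this slab. It contains a ball of radius $r_k/(4K)$, so for large $k$ it meets, and hence contains, the cap $B_{r_k}\cap\{x\cdot\nu>\tau_kr_k\}$. This cap therefore lies in $\{\ell_k>0\}$, which forces $\abs{\nu-\nu_k}\lesssim\tau_k+\varepsilon_k$.

Thus, whether or not $\abs p>\tau_k$, we have
\[
\av{G-\abs p\ell_k}_{r_k}\lesssim\tau_k+\varepsilon_k.
\]
Now \eqref{ak} with $a=\abs p$ bounds $a_k$ from above, and averaging $G_k\le a_k\ell_k$ over $\Omega_{r_k/2}$ bounds it from below. We get $\bigl|a_k-\abs p\bigr|\lesssim\tau_k+\varepsilon_k+\hat\omega_k$. This completes the proof of (a).

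\subsection*{Step 3}
Let $\Omega$ be Dini flat. Since $\Theta(z,r)\lesssim\int_r^{2r}\Theta(z,t)\,dt/t$, the series $\sum\Theta(z,r_k)$ converges uniformly. Let $\nu_k$ realize $\Theta(z,r_k)$. The two caps of $B_{r_k}$ outside the corresponding slab do not meet $\partial\Omega$. Both $\Omega_{r_k}$ and $B_{r_k}\setminus\overline\Omega$ contain balls of radius $r_k/(4K)$. Hence, for large $k$, one cap lies in $\Omega$ and the other in its complement. Orient $\nu_k$ toward the former.

Comparing two consecutive scales gives $\abs{\nu_{k+1}-\nu_k}\lesssim\Theta(z,r_k)$. So the exterior Dini condition holds with $\varepsilon_k=C\Theta(z,r_k)$, and moreover
\begin{equation}\label{inside}
B_{r_k}\cap\{\ell_k>2\varepsilon_kr_k\}\subset\Omega.
\end{equation}
By Step 1, \eqref{G1} holds and $m_k\lesssim1$.

Let $\phi_k=\min_{a\in\bR}\av{G-a\ell_k}_{r_k}\lesssim1$. A minimizer $a$ satisfies $\abs a\lesssim1$. Put $h=G_k-a\ell_k$, so that $\av h_{r_k}\lesssim\phi_k+\hat\omega_k\lesssim1$. By \eqref{inside}, $\abs h\le C\varepsilon_kr_k$ on $\partial\Omega\cap B_{r_k}$. Applying \eqref{H1} to $(\pm h-C\varepsilon_kr_k)^+$, we get
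\[
\abs h\lesssim\varepsilon_kr_k+\av h_{r_k}\ell_k\quad\text{in }\Omega_{r_k/2}.
\]
In particular, $\abs h\lesssim\varepsilon_kr_k$ in the part of $\Omega_{r_k/2}$ where $\ell_k\le2\varepsilon_kr_k$.

Consider the half ball $B(\varepsilon_kr_k\nu_k,r_k/4)\cap\{\ell_k>2\varepsilon_kr_k\}$, which is contained in $\Omega_{r_k/2}$. There $h$ differs by at most $C\varepsilon_kr_k$ from an $\bS_k$-harmonic function that vanishes on the flat part and is bounded by $Cr_k(\av h_{r_k}+\varepsilon_k)$. Taylor's formula for that function provides $a'$, with $\abs{a'}\lesssim1$, such that for $\kappa=4^{-j}$ and $j\ge2$
\[
\abs{h-a'\ell_k}\lesssim\bigl(\kappa^2\av h_{r_k}+\varepsilon_k\bigr)r_k\quad\text{in }\Omega_{\kappa r_k}.
\]
Together with \eqref{Gk}, this gives
\[
\phi_{k+j}\le C\kappa\phi_k+C_\kappa(\hat\omega_k+\varepsilon_k+\dots+\varepsilon_{k+j}).
\]
Fix $j$ so that $C\kappa\le\frac12$. Then $\sum\phi_k$ converges uniformly in $z$. By \eqref{Mbound}, the left side of \eqref{hess} is $\lesssim\phi_k$, and \eqref{G2} follows. \qed

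\section{Proof of Theorem \ref{thm3}}\label{sec5}

\subsection*{Proof of (a)}
Necessity follows from Theorem \ref{thm1} and the remarks after \eqref{Je}. Conversely, assume \eqref{G0} and use the coordinates at $z$, so that $e=e_2$. By \eqref{DG},
\[
\abs{\tr(\bA_{z,t}\cM_tD^2G)}=\abs{\cM_t\dv((\bA_{z,t}-\bA)DG)}\lesssim\hat\omega_{\bA}(t)\,m(t)/t.
\]
Write $\bA_{z,t}=(a_t^{ij})$ and $\xi(t)=-(2a_t^{12},a_t^{22})/a_t^{11}$, and put $t_i=2^{-i}r$. For $t_{i+1}\le t\le t_i$ we have $\abs{\xi(t)-\xi(t_i)}\lesssim\hat\omega_{\bA}(t_i)$. Therefore
\[
\abs{\cM_tD_{11}G-\xi(t_i)\cdot(\cM_tD^2G)e}\lesssim\hat\omega_{\bA}(t_i)\,m(r)/t_i.
\]
By \eqref{sumomega}, the bounded sequence $\xi(t_i)$ has bounded variation. Integrating over $(s,r)$ and summing by parts, we estimate the $(1,1)$ entry of $\bJ(s,r)$. The other entries are those of $\bJ(s,r)e$. Hence
\[
\abs{\bJ(s,r)}\lesssim\sup_{s\le t\le r}\abs{\bJ(t,r)e}+I_{\bA}(r)m(r)\lesssim\sup_{s\le t\le r}\abs{DG(z_r)-DG(z_t)}+I_{\bA}(r)m(r),
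\]
where we used \eqref{Je}. By \eqref{DG} and \eqref{G0}, this gives \eqref{G1}. If $DG$ is continuous up to $\partial\Omega$, it also gives \eqref{G2}. It remains to apply Theorem \ref{thm1}. \qed

\subsection*{Proof of (b)}
The function $\Gamma(x)=x^1x^2\abs x^{-n-2}$ is harmonic away from $0$. In the cone $\mathcal C=\{x^n>-\abs{x'}\}$, define harmonic functions
\[
u_0(x)=\int_0^1\Gamma(x+te_n)\,t^{n+1}\vartheta(t)\,dt,\qquad u=u_0+\tfrac12\bigl((x^n)^2-(x^1)^2\bigr).
\]
In $\mathcal C$ we have $\abs{x+te_n}\simeq\abs x+t$. Since $n\ge3$, the derivative $D_n\Gamma$ retains the factor $x^1x^2$. So, for $k=0,1,2$ and $\abs x<1$,
\begin{equation}\label{exbound}
\abs{D^kD_nu_0(x)}\lesssim\abs x^{2-k}\int_0^1\frac{\vartheta(t)}{(\abs x+t)^2}\,dt\lesssim\abs x^{1-k}\vartheta(\abs x).
\end{equation}
Also $\abs{D^2u(x)}\lesssim\log(2/\abs x)$, while
\[
D_{12}u(se_n)=\int_0^1\frac{t^{n+1}\vartheta(t)}{(s+t)^{n+2}}\,dt\to\infty\quad\text{as }s\to0+.
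\]

Let $v=D_nu=x^n+D_nu_0$. By \eqref{exbound} and the implicit function theorem, near $0$ the set $\mathcal C\cap\{v>0\}$ is the region above a graph $x^n=\gamma(x')$. The function $\gamma$ is smooth away from $0$, and $\abs{D^k\gamma(x')}\lesssim\abs{x'}^{1-k}\vartheta(\abs{x'})$ for $k\le2$. Thus $D\gamma$ has modulus of continuity $C\vartheta$.

Let $\Omega$ be a bounded domain that coincides with this region near $0$ and has smooth boundary elsewhere. Let $\vec\beta$ be a smooth inward oblique field equal to $e_n$ near $0$. Take a cutoff function $\chi$ with small support that equals $1$ near $0$. Then $\chi u\in W^{2,2}(\Omega)$ solves \eqref{prob} with the smooth data $f=2D\chi\cdot Du+u\Delta\chi$ and $g=uD_n\chi$, and $D^2(\chi u)$ is unbounded.

Finally, $v$ is a positive element of $\cH(0,r)$ for small $r$. By Lemma \ref{lembhp}(b), there is $c_0>0$ such that $\abs{G-c_0v}\lesssim\abs x^{1+\alpha}$ near $0$. The portions of $\partial\Omega$ in dyadic annuli about $0$ are uniformly $C^{1,1}$ after rescaling. The boundary gradient estimate therefore gives $\abs{D(G-c_0v)}\lesssim\abs x^\alpha$, and so $DG(x)\to c_0e_n$ as $x\to0$. At all other boundary points $DG$ is continuous, and it is nonzero by Hopf's lemma. Hence $m\simeq1$, and \eqref{G0} holds. \qed

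\section{Appendix}

Here we justify the inclusions stated in the Introduction.

\begin{lemma}
If $g$ is Lipschitz and $Dg\in\DMO$, then $g\in\DZ$. A bounded Lipschitz domain is Dini flat if its boundary is locally the graph of a function $\gamma$ with one of the following properties:
\begin{enumerate}
\item[(a)] $D\gamma$ is of Dini mean oscillation;
\item[(b)] $\gamma\in B^1_{\infty,1}$, that is, $\int_0^1t^{-2}\omega_2(t)\,dt<\infty$, where
\[
\omega_2(t)=\sup_{x',\,\abs h\le t}\abs{\gamma(x'+h)-2\gamma(x')+\gamma(x'-h)};
\]
\item[(c)] $n\ge3$ and $D^2\gamma$ belongs to the Lorentz space $L^{n-1,1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell_{x,r}$ be the affine function such that $g-\ell_{x,r}$ and its gradient have mean zero on $\Omega(x,r)$. For small $r$, Poincar\'e's inequality gives $\fint_{\Omega(x,r)}\abs{g-\ell_{x,r}}\lesssim r\omega_{Dg}(Cr)$. Comparing these functions at consecutive dyadic scales, we get for $x\in\Omega(z,r)$
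\[
\abs{g(x)-\ell_{z,r}(x)}\lesssim r\sum_{k\ge0}2^{-k}\omega_{Dg}(C2^{-k}r).
\]
Hence $\sigma_g$ satisfies the Dini condition.

For the domain, note that $r\Theta(z,r)\lesssim\inf_\ell\sup_{B'}\abs{\gamma-\ell}$, where $B'=B(z',r)\subset\bR^{n-1}$. In case (a), the preceding argument applies to $\gamma$. In case (b), Whitney's inequality for affine approximation bounds the infimum by $C\omega_2(r)$. In case (c), fix $p\in(\frac{n-1}2,n-1)$. The Sobolev--Poincar\'e inequality gives
\[
\Theta(z,r)\lesssim r\Bigl(\fint_{B'}\abs{D^2\gamma}^p\Bigr)^{1/p}\le r\Bigl(\frac1{\abs{B'}}\int_0^{\abs{B'}}\bigl(\abs{D^2\gamma}^*(\tau)\bigr)^p\,d\tau\Bigr)^{1/p},
\]
where $*$ denotes the decreasing rearrangement. The right side is independent of $z$. Since $p<n-1$, its integral against $dr/r$ is comparable to $\norm{D^2\gamma}_{L^{n-1,1}}$.
\end{proof}

Class (b) contains functions that are not in class (a). An example is
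\[
\gamma(x')=\sum_{k\ge1}k^{-3/2}2^{-k}\cos(2^kx^1).
\]
It satisfies (b) because $\sum k^{-3/2}<\infty$. Since the $L^1$ and $L^2$ norms of a lacunary series are comparable, the mean oscillation of $D\gamma$ at scale $2^{-k}$ is comparable to $(\sum_{j\ge k}j^{-3})^{1/2}\simeq1/k$ for large $k$. So (a) fails.

\end{document}
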